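\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[a4paper,margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{c^{\mathrm{ECH}}}
\newcommand{\cA}{c^{\mathrm{Alt}}}
\newcommand{\cH}{c^{\mathrm{AH}}}
\newcommand{\CZ}{\mathrm{CZ}}
\newcommand{\slk}{\operatorname{sl}}
\newcommand{\Int}{\operatorname{Int}}
\newcommand{\co}[2]{\langle\partial #1,#2\rangle}

\title{ECH capacities can exceed the Abelian--Higgs and alternative capacities of a star-shaped domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

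\begin{document}
\maketitle

\begin{abstract}
Shibata conjectured that three sequences of symplectic capacities coincide on star-shaped domains in $\R^4$: his Abelian--Higgs capacities, Hutchings's alternative capacities, and the ECH capacities. We prove that the Abelian--Higgs capacities are always bounded above by the ECH capacities, and we show that the conjecture is false. For every $k\ge45$ we give a toric domain over a pentagon whose $k$th ECH capacity is strictly larger than both of the other two. In particular, the alternative capacities differ from the ECH capacities on an open set of star-shaped domains.

We compute the ECH capacity of the pentagon exactly. It is the action of a pair of Reeb orbits with linking number $-1$, and this pair bounds no holomorphic curve. The other two capacities can only see orbit sets which do bound curves. For the Abelian--Higgs capacities we prove this by constructing sweepouts from Seiberg--Witten instantons on a cobordism.
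\end{abstract}

\tableofcontents

\section{Introduction}

We begin with the definitions of the three sequences and the statements of our results. Earlier work and the plan of the proofs are discussed afterwards.

\subsection{The three capacity sequences}

A \emph{star-shaped domain} is a compact set $X\subset\R^4$ whose boundary is smooth and transverse to the radial vector field. The standard Liouville form restricts to a contact form on $\partial X$. Suppose for now that this form is nondegenerate. An \emph{orbit set} is a finite set of simple Reeb orbits with positive multiplicities, and its action $\A$ is the total period.

The ECH chain complex, with coefficients in $\Z/2$, is generated by the orbit sets in which hyperbolic orbits have multiplicity one. It is graded by the ECH index $I$. Its homology has one nonzero class $\zeta_k$ in each degree $2k\ge0$. The capacity $\cE_k(X)$ is the least $L$ such that $\zeta_k$ is represented by a cycle whose generators all have action at most $L$ \cite{Hut11,Hut14}.

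The alternative capacity \cite{Hut22} is
\[
 \cA_k(X)=\sup_{J,\,x_1,\dots,x_k}\ \inf_{C\ni x_1,\dots,x_k}\A(C).
\]
Here $J$ is a cobordism-compatible almost complex structure on the completion of $X$, the $x_i$ are distinct points of $X$, and $C$ is a possibly disconnected $J$-holomorphic curve. The number $\A(C)$ is the action of the orbit set at its ends.

For the third sequence, let $D$ be a connected smooth domain with a metric $g$. A complex function $u$ and a unitary connection $A$ have Abelian--Higgs (AH) energy
\[
 \mathcal E^D_\eps(u,A)=\frac1{2\pi}\int_De_\eps\,dV_g,\qquad
 e_\eps=|\nabla_Au|^2+\eps^2|F_A|^2+\frac{(1-|u|^2)^2}{4\eps^2}.
\]
Evaluation of gauge transformations at a point defines a line bundle on the space of gauge classes of pairs with $u\not\equiv0$. Let $\mu$ be its first Chern class. A \emph{$k$-sweepout} is a map from a finite complex to this space under which $\mu^k$ pulls back to a nonzero class. Shibata \cite{Shi} defines
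\[
 W_k(D,g)=\liminf_{\eps\downarrow0}\ \inf_{k\text{-sweepouts}}\max\mathcal E^D_\eps,
 \qquad
 \cH_k(X)=\sup_{D\Subset\Int X}\ \sup_JW_k(D,g_J),
\]
where $J$ is compatible with the symplectic form $\omega$ and $g_J=\omega(\cdot,J\cdot)$.

All three capacities are monotone and scale like an area. They are therefore continuous under uniform convergence of radial functions. This determines their values on degenerate domains, and on the toric domains
\[
 X_\Omega=\{z\in\C^2:(\pi|z_1|^2,\pi|z_2|^2)\in\Omega\}
\]
over star-shaped polygons $\Omega$.

\subsection{A comparison theorem and a counterexample}

Conjecture~1.5 of \cite{Shi} asserts that $\cH_k(X)=\cA_k(X)=\cE_k(X)$ for every star-shaped domain $X$ and every $k\ge1$.

Call an orbit set \emph{obstructed} if it consists of $N$ orbits of multiplicity one and the transverse link which they form has self-linking number $\slk<-N$. For a nondegenerate star-shaped domain, put
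\[
 \Lambda_k(X)=\max\{\A(\beta):\ \beta\text{ is not obstructed and }\A(\beta)\le\cE_k(X)\}.
\]

\begin{theorem}\label{thm:compare}
For every nondegenerate star-shaped domain $X$ and every $k\ge1$,
\[
 \cH_k(X)\le\Lambda_k(X),\qquad \cA_k(X)\le\Lambda_k(X).
\]
Consequently $\cH_k(X)\le\cE_k(X)$ for every star-shaped domain.
\end{theorem}

Put $a=5\sqrt2$ and $b=6\sqrt3$. Let $\Omega(\eta,T)$ be the non-convex pentagon with vertices
\[
 (0,0),\quad(3-\eta,0),\quad(3-\eta,b),\quad(1,a),\quad(0,T).
\]

\begin{theorem}\label{thm:main}
For every $k\ge45$ there is $\eta_k>0$ with the following property. If $0<\eta<\eta_k$ and $T\ge200k$, then $X=X_{\Omega(\eta,T)}$ satisfies
\[
 \cE_k(X)=k-2+a+b+\eta
\]
and
\[
 \max\{\cH_k(X),\cA_k(X)\}\le k-2+a+b.
\]
Hence $\cH_k<\cE_k$ and $\cA_k<\cE_k$ on a nonempty $C^0$-open set of smooth star-shaped domains.
\end{theorem}

Thus two of the three equalities contained in the conjecture fail. We do not decide whether the third one, $\cH_k=\cA_k$, holds.

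\subsection{Historical background and motivation}

ECH capacities were introduced by Hutchings \cite{Hut11}. Their basic properties rest on Taubes's isomorphism with monopole Floer cohomology \cite{Tau10} and on the cobordism maps of Hutchings and Taubes \cite{HT}. The alternative capacities were designed to recover the same information from holomorphic curves alone. Hutchings proved that $\cA_k\le\cE_k$ for Liouville domains, with equality for convex and concave toric domains, and he left open how far the agreement extends \cite{Hut22}. The two sequences can differ on Liouville domains of other topological types \cite[Remark~14]{Hut22}, and Beiner has compared them on closed manifolds \cite{Bei}. To our knowledge, no star-shaped example was known.

Shibata introduced $\cH_k$ in order to connect Reeb dynamics with the min--max theory of minimal surfaces. He bounded these capacities for balls and cylinders by restricting Seiberg--Witten moduli spaces on closed manifolds \cite{Shi}. Section~\ref{sec:SW} follows his idea, with a Floer cycle in place of a closed moduli space.

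The description of toric ECH by lattice paths is due to Hutchings and Sullivan \cite{HS}. Choi extended it to profiles which are neither convex nor concave \cite{Choi}. Concerns have been raised about the literature on curves involving the exceptional orbits of a closed toric manifold \cite{MNRSTW}. For this reason we use Choi's theorem only on $[0,1]\times T^2$, and we derive the other counts which we need. The use of the adjunction formula to exclude curves that the ECH index would allow goes back to \cite{Hut16a}.

The shape of the pentagon was suggested by two kinds of Lagrangian links in the sphere. The links of \cite{CGHMSS} include equally spaced circles, while the links of Mak and Smith \cite{MS} have a shorter inner gap. We expected the first kind to govern ECH and the second kind to govern curves of nonnegative genus. This heuristic is not used in the proofs.

\subsection{Outline of the proofs}

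Section~\ref{sec:complex} describes the ECH chain complex of the pentagon at low action. In Section~\ref{sec:value} a filtration gives an upper bound for $\cE_k$, and a packing gives a lower bound which is nearly equal to it. The possible values between these bounds form a short arithmetic progression. We show that a cycle whose largest action is one term of the progression must also contain a generator belonging to the next larger term, if there is one. Hence $\cE_k$ is the last term. The orbit sets with this action are obstructed.

In Section~\ref{sec:links} we show that an obstructed orbit set bounds no holomorphic curve. In Section~\ref{sec:SW} we construct AH sweepouts whose energy is controlled by holomorphic curves. The two theorems are assembled in Section~\ref{sec:proofs}.

\section{The ECH chain complex of the pentagon}\label{sec:complex}

The aim of this section is to determine the coefficients of the differential which are needed later. Fix $k\ge45$ and $T\ge100k$, and put
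\[
 L=99k,\qquad \ell=3-\eta,\qquad \sigma=\frac{b-a}{\ell-1},\qquad M=k-2+a+b.
\]
The numbers $1,a,b$ are linearly independent over $\mathbb Q$, and
\[
 3<b-a<4,\qquad 9<b<12.
\]
By continuity we may assume that $\eta$ and $T$ are rational. For small $\eta$, the slope $\sigma$ of the upper side is irrational and lies in $(3/2,2)$.

\subsection{Generators and lattice paths}

Tilt the right side of the pentagon so that its normal is $(1,\theta)$, where $\theta>0$ is irrational and much smaller than $1/L$. Round the \emph{concave} vertex $(1,a)$ and the \emph{convex} vertex $(\ell,b)$. The circle $\gamma=\{z_2=0\}$ is then an elliptic orbit with rotation number $\theta$. The other axis has action $T>L$. Every primitive vector $(p,q)$ with $q>0$ and $p>-\sigma q$, in the range of action below $L$, is normal to the boundary once near each rounded vertex. This gives tori of orbits with actions close to $p+qa$ and $p\ell+qb$.

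We perturb these tori and choose the almost complex structure as in \cite[Section~2.2]{Choi}. A concave torus splits into orbits $\hat e,\hat h$ with Conley--Zehnder indices $-1,0$. A convex torus splits into orbits $\check e,\check h$ with indices $1,0$. The same values hold for all covers of action less than $L$, and the covers of $\gamma$ have index $1$. A further small perturbation makes the form nondegenerate without changing the complex below action $L$. In this section and the next, all orbit sets have action less than $L$.

Read the orbits of an orbit set along the boundary from left to right. Replace an orbit of class $(p,q)$ by the step $(q,-p)$, and replace $\gamma$ by the step $(0,-1)$. Place the resulting path so that it runs from a point $(0,m_0)$ to a point $(d,0)$. We call $d$ the \emph{degree}. The concave orbits give edges of increasing slope, ending at the \emph{junction} $(n,m_*)$. The convex orbits give edges of decreasing slope, ending at $(d,m_d)$, where $m_d\ge0$ is the multiplicity of $\gamma$. All slopes are less than $\sigma$. Write $m_i$ for the height of the path over $i$. These heights may be negative.

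Up to an error which tends to zero with the perturbation, the action is
\begin{equation}\label{eq:action}
 \A=m_0+\bigl((\ell-1)m_*-(b-a)n\bigr)+bd.
\end{equation}
We choose the perturbation last, so that the error is much smaller than the gaps between the finitely many values of \eqref{eq:action}, and we suppress it.

In the toric trivialization $\tau$, the relative Chern number is $c_\tau=m_0+d$, and $Q_\tau$ is twice the signed area under the path. Hence
\begin{equation}\label{eq:index}
 I=2(m_0+\dots+m_d)+d+\CZ,
\end{equation}
where $\CZ$ is the number of orbits $\check e$ minus the number of orbits $\hat e$, counted with multiplicity. We write $[m_0,m_1;x]$ for a generator of degree one, and $[m_0,m_1,m_2;xy]$ for a generator with two edges of width one. The letters $x,y$ record the orbits.

The paths of action at most $M+3$ belong to a finite set which is independent of $\eta$ and $T$. At $\eta=0$, their actions are $m_0+2m_*+na+(d-n)b$. By linear independence, we can choose $\eta_k<1/(10k)$ so that for $\eta<\eta_k$,
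\begin{equation}\label{eq:window}
 |\A-M|\le7\eta\quad\Longrightarrow\quad
 d=2,\quad n=1,\quad m_0+2m_1=k-2,\quad \A=M-m_1\eta.
\end{equation}
The convex edge of such a path has slope at most one, and $m_2\ge0$. Thus $m_1\ge-1$, with equality only for the heights $(k,-1,0)$.

\subsection{Positivity and curves away from the axes}

Let $P$ be a point of the boundary curve which carries no orbit of action less than $L$, and let $s$ be the slope at $P$. The orbits of $\alpha$ to the left of $P$ form an initial part of its path. Denote the endpoint of this part by $v_P(\alpha)=(n_P(\alpha),m_P(\alpha))$.

\begin{lemma}\label{lem:pos}
Let $\alpha$ and $\beta$ be generators.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\co\alpha\beta\ne0$, then $m_P(\alpha)-s\,n_P(\alpha)\ge m_P(\beta)-s\,n_P(\beta)$.
\item Suppose that $v_P(\alpha)=v_P(\beta)$. Then $\co\alpha\beta=0$ unless $\alpha$ and $\beta$ contain the same orbits on one side of $P$. In that case, deleting these orbits does not change the coefficient.
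\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:pos}]
Consider a holomorphic current from $\alpha$ to $\beta$. The torus over $P$ divides $S^3$ into two solid tori. Computing in their homology, we find that the slice of the current along this torus has class $\pm(\Delta m_P,-\Delta n_P)$, where $\Delta$ is the value for $\alpha$ minus the value for $\beta$. Part (a) is then the local energy inequality of \cite[Section~3.1]{Choi}, whose proof is local in $P$.

For (b), move $P$ to an unperturbed torus of irrational slope without crossing an orbit. The equality case of the same inequality shows that the current misses this torus. A current of ECH index one has only one nontrivial component, so it consists of trivial cylinders on one side. Deleting these cylinders changes $I(\alpha)$ and $I(\beta)$ by the same amount.
\end{proof}

Apply (a) on the three straight sides. It shows that the differential increases none of the three summands in \eqref{eq:action}. In particular,
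\begin{equation}\label{eq:mono}
 \Delta m_0\ge0,\qquad \Delta m_*\ge\sigma\,\Delta n,\qquad \Delta d\ge0,\qquad \Delta\A\ge b\,\Delta d.
\end{equation}
If $\alpha$ and $\beta$ have only convex edges and the same $m_0$, then (a) at the convex vertex compares their support functions. So the path of $\beta$ lies on or below the path of $\alpha$.

\begin{lemma}\label{lem:choi}
If two generators differ only in the letters $e$ and $h$, then the coefficient between them is zero. The coefficient is one for each of the following pairs, whenever the generators exist.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $[m_0,m_1;\check e]\to[m_0,m_1;\hat h]$ and $[m_0,m_1;\check h]\to[m_0,m_1;\hat e]$.
\item $[m_0,t,m_2;\check h\check h]\to[m_0,t-1,m_2;\check e\check h]$, including the case in which the last two edges are parallel.
\item $[m_0,t,2t-m_0-1;\check h\check e]\to$ the single edge $\check e$ of width two with the same endpoints.
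\item $[m_0,t,m_2;\hat e\hat e]\to[m_0,t-1,m_2;\hat h\hat e]$.
\item $[m_0,t,m_2;\hat e\check e]\to[m_0,t-1,m_2;\hat h\check e]$.
\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:choi}]
By Lemma~\ref{lem:pos}(b), we may delete the copies of $\gamma$, and the curves stay in a region $[0,1]\times T^2$. There we apply \cite[Theorem~1.1]{Choi}. It says that the coefficient from $\alpha$ to $\beta$ is one exactly when, apart from trivial regions at the two ends, the paths bound a non-local, indecomposable, positive, minimally positive and almost minimally decorated region. In our notation these conditions are as follows.
\begin{itemize}
\item The region has two extreme orbits on different tori, and the inequality of Lemma~\ref{lem:pos}(a) is strict between them.
\item Each extreme orbit is a convex orbit of $\alpha$ or a concave orbit of $\beta$. Each other orbit is a concave orbit of $\alpha$ or a convex orbit of $\beta$.
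\item The vectors $v_P(\alpha)-v_P(\beta)$ are primitive. Each non-extreme step spans a triangle of area $1/2$ with the adjacent vector.
\item The letters are obtained by writing $h$ on the extreme orbits and $e$ on the others, and then changing exactly one letter.
\end{itemize}
The first assertion concerns local regions, which are excluded. The region is a bigon in (a), a triangle of area $1/2$ in (c), and a union of two such triangles along a vertical unit segment in (b), (d) and (e). All four conditions hold in each case.
\end{proof}

\subsection{Curves which meet the axis}

We first collect three facts about the homology.

\begin{lemma}\label{lem:global}
\begin{enumerate}[label=\textup{(\alph*)}]
\item For $N\le2k$, the generator $\gamma^N$ is a cycle representing $\zeta_N$.
\item A null-homologous cycle of action less than $L'$ bounds a chain of action less than $8L'$.
\item For every $N$, we have $\cE_N\le2N+57$.
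\end{enumerate}
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:global}]
(a) The complex is filtered by $\theta$ times the multiplicity of $\gamma$ plus the linking number of the other orbits with $\gamma$. The resulting filtered homology is that of an ellipsoid with the same rotation number \cite[Theorem~5.3 and Proposition~5.5]{Hut16b}. Hence $\zeta_N$ is represented at level $N\theta<1$. The only generators at such levels are powers of $\gamma$.

(b) Let $X$ be the perturbed domain. There is an irrational ellipsoid $E$, close to $E(1/2,T/2)$, with $E\subset\Int X$ and $X/\sqrt8\subset\Int E$. The composition of the two cobordism maps is the natural map
\[
 ECH^{L'}(\partial X)\longrightarrow ECH^{L'}(\partial X/\sqrt8)=ECH^{8L'}(\partial X);
\]
see \cite[Theorem~1.9 and Section~5]{HT}. Since the differential of $\partial E$ vanishes, $ECH^{L'}(\partial E)$ injects into $ECH(\partial E)$. A class which dies in $ECH(\partial X)$ therefore already dies in $ECH^{L'}(\partial E)$.

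(c) The pentagon lies in the union of the moment triangles of $B^4(15)$ and $E(2,2T)$. This union is a concave region. Its first weight is $15$ and its other weights are at most $2$. Its ECH capacities are those of the disjoint union of the corresponding balls \cite{CCFHR}. Thus
\[
 \cE_N\le\max_j\bigl(15\sqrt{2j}+2(N-j)\bigr)<2N+57.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:axis}
Put
\[
 x_p=\co{[p+m,m;\check h]}{[p+m,m-1;\check e]}\quad(m\ge1),\qquad
 y_t=\co{[t,0;\check h]}{\gamma^t}.
\]
Then $x_p$ does not depend on $m$. Moreover, $x_p=1$ for $-1\le p\le2k-1$, and $y_t=1$ for $0\le t\le2k$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:axis}]
The nontrivial component of a current counted by the differential has Fredholm index one. If its genus is $g$, this means
\begin{equation}\label{eq:fred}
 3=2g+\sum_{\text{positive ends}}(1+\CZ_\tau)+\sum_{\text{negative ends}}(1-\CZ_\tau)+2(\Delta m_0+\Delta d).
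\end{equation}
Every term is nonnegative. A positive end at $\check h$ contributes $1$. A positive end at $\check e$ or at $\gamma$ contributes $2$.

\emph{Step 1.} For a current counted by $x_p$, equation \eqref{eq:fred} allows at most one positive end of the nontrivial component at $\gamma$. The partition conditions \cite[Section~3.9]{Hut14} force such an end to be simple, since $\theta$ is small and positive. Hence the current is a curve from $\check h\gamma$ to $\check e$ together with $m-1$ trivial cylinders. Conversely, every such union has ECH index one by \eqref{eq:index}. So $x_p$ is independent of $m$.

\emph{Step 2.} Let $N=2k$, and suppose that $\co\alpha{\gamma^N}\ne0$. The index of $\alpha$ is odd, so its degree is positive. By \eqref{eq:fred}, its degree is one and $m_0=N$. By \eqref{eq:index}, it is $[N,0;\check h]$ or $[N,0;\hat h]$. The second has smaller action than $\gamma^N$, so only the first is possible.

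By Lemma~\ref{lem:global}(c), the class $\zeta_N$ has a representative of action less than $N\ell$. This representative does not contain $\gamma^N$. By parts (a) and (b), its sum with $\gamma^N$ bounds a chain of action less than $48k<L$. Hence $y_{2k}=1$.

\emph{Step 3.} Let $1\le t\le2k+1$ and $-1\le p\le t-2$, and put $m_0=t+p$. We apply $\partial^2=0$ to
\[
 \alpha=[m_0,t,0;\check h\check h],\qquad \beta=[m_0,t-1;\check e].
\]
By \eqref{eq:mono}, an intermediate generator has the same $m_0$ and only convex edges. Its path lies between those of $\alpha$ and $\beta$. By \eqref{eq:index}, it is either $[m_0,t;\check h]$, or it has heights $(m_0,t-1,0)$ and exactly one letter $\check h$.

The first possibility contributes $y_tx_p$, by Lemma~\ref{lem:pos}(b). If $p<t-2$, the second path has a corner. The letters $\check h\check e$ then contribute zero by Lemma~\ref{lem:pos}(b), and the letters $\check e\check h$ contribute $y_{t-1}$ by Lemma~\ref{lem:choi}(b). If $p=t-2$, the path is straight and there is a single such generator. By \eqref{eq:fred}, a current from it to $\beta$ contains the trivial cylinder over $\check e$, so the contribution is again $y_{t-1}$. Therefore
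\[
 y_tx_p=y_{t-1}.
\]
Taking $t=2k+1$ gives $x_p=1$. Taking $p=-1$ and decreasing $t$ gives $y_t=1$.
\end{proof}

For $t\ge0$ and $s\le1$, let $\K(t,s)$ be the subquotient complex spanned by $\gamma^t$ and the generators $[t,m;\check h]$, $[t,m;\check e]$ with $0\le m\le t+s$. It has one generator in each degree from $2t$ up to its top degree. If $t\le2k-1$, Lemmas~\ref{lem:choi} and~\ref{lem:axis} show that each generator of odd degree maps to the one below it. So the homology of $\K(t,s)$ is spanned by its top generator.

\section{The ECH capacity of the pentagon}\label{sec:value}

In this section $k$ is divisible by $3$, and we prove that $\cE_k=M+\eta$. The other values of $k$ are treated in Section~\ref{sec:proofs}.

\subsection{The upper bound}

\begin{lemma}\label{lem:upper}
We have $\cE_k\le M+\eta$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:upper}]
Put $\A'=\A+b(2-d)$. By \eqref{eq:mono}, the differential does not increase $\A'$. The part of the differential which preserves $\A'$ also preserves $m_0$ and the junction. Consider the subcomplex defined by $d\le2$ and $\A'\le\A'(\gamma^k)$. On it we have $\A\le\A'<L$.

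Choose a cycle homologous to $\gamma^k$ in this subcomplex for which the maximum of $\A'$ is as small as possible. Its top part is a nonzero class of degree $2k$ in the homology of the associated graded complex. That complex is a direct sum over the values of $m_0$ and $(n,m_*)$. It suffices to show that a summand with nonzero homology in degree $2k$ has $\A'\le M+\eta$.

\emph{Case $n=2$.} For a generator of index $2k$, formula \eqref{eq:index} gives
\[
 m_0+2m_2=k-1+(m_2-m_1)-\CZ/2\le k+1.
\]
Indeed, either the last slope is at most $1$ and $\CZ\ge-2$, or the path is one primitive edge of slope at most $3/2$ and $\CZ\ge-1$. Hence $\A'\le k+1+2a<M$.

\emph{Case $n=1$.} Here $m_*\ge-1$. If $m_*\ge0$, the summand consists of two copies of $\K(m_*,1)$, one for each letter on the concave edge. Its homology is carried by generators with $m_2=m_1+1$. If $m_*=-1$, all generators have $m_2=m_1+1$. In degree $2k$ we then have $\CZ=0$ and $m_0+2m_1=k-2$. So $\A'=M-m_1\eta\le M+\eta$.

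\emph{Case $n=0$.} Here $\A'=m_0\ell+2b$. If $m_0\le k/3-2$, then $\A'\le k-6+2b<M$. Suppose that $m_0\ge k/3-1$. We show that the homology vanishes in degree $2k$.

Filter the summand by the height $t=m_1\in\frac12\Z$, placing $\gamma^{m_0}$ at the lowest level. A straight path of width two has index $6t+2+\CZ$. This is divisible by six only for a primitive edge with the letter $\check e$. The other paths of height $t$ have a corner at $(1,t)$. They span a subcomplex of this level, consisting of two copies of $\K(t,t-m_0-1)$. If $2t>m_0$, the two top generators have indices $6t+1$ and $6t+2$. If $2t\le m_0$, they are $[m_0,t;\check h]$ and $[m_0,t;\check e]$.

Since $6$ divides $2k$, the homology of the levels in degree $2k$ is spanned by generators of three kinds:
\[
 \text{the primitive edge }\check e\text{ with }t=\tfrac k3-\tfrac12,\qquad
 [m_0,t;\check e]\text{ with }2t\le m_0,\qquad \gamma^{m_0}.
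\]
The last two are the boundaries of $[m_0,t+1;\check h]$ and $[m_0,0;\check h]$ in the summand, by Lemma~\ref{lem:axis}. The first occurs in the boundary of
\[
 [m_0,\tfrac k3,\tfrac{2k}3-m_0-1;\check h\check e]
\]
by Lemma~\ref{lem:choi}(c). This generator exists because $m_0\ge k/3-1$. Its boundary has no term of height $k/3$. Such a term would either have the same path or differ on both sides of the corner, and these cases are excluded by Lemmas~\ref{lem:choi} and~\ref{lem:pos}(b).

Thus the height of any nonzero cycle of degree $2k$ can be lowered by adding a boundary, and the homology vanishes.
\end{proof}

\subsection{A packing}

\begin{lemma}\label{lem:pack}
We have $\cE_k\ge M-6\eta$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:pack}]
Put $h=b-2\ell$ and $\rho=a-h-2$. Then $\ell\le h\le2\ell$ and $0<\rho<1$. The part of the pentagon below the line $y=h+2x$ is the union of the rectangle $[0,\ell]\times[0,h]$ and two integral affine images of the standard triangle of size $\ell$.

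Shear the part above this line so that the line becomes the $x$-axis. The concave vertex moves to $(1,\rho)$. This part contains the standard triangle of size $1+\rho$. It also contains $k$ further unit triangles with apex $(1,\rho)$ and bases on the $y$-axis.

By Traynor's construction \cite{Tra}, after an arbitrarily small shrinking the domain contains disjoint copies of the polydisk $P(\ell,h)$, two balls $B^4(\ell)$, one ball $B^4(1+\rho)$, and $k-19$ balls $B^4(1)$. By \cite{Hut11},
\[
 \cE_{12}(P(\ell,h))=\min\{i\ell+jh:(i+1)(j+1)\ge13\}=4\ell+2h=2b
\]
and $\cE_3(B^4(\ell))=2\ell$. Monotonicity and the disjoint union formula give
\[
 \cE_k\ge2b+4\ell+(1+\rho)+(k-19)=M-6\eta.\qedhere
\]
\end{proof}

\subsection{The lower bound}

Call a generator \emph{steep} if
\[
 d=2,\qquad m_0\ge k-14,\qquad I\le2k+1,\qquad M-3\le\A\le M+2.
\]

\begin{lemma}\label{lem:steep}
A steep generator has two edges of width one, and the first is concave. Suppose that $\beta$ is steep, that $\co\alpha\beta\ne0$, and that $I(\alpha)\le2k+1$ and $\A(\alpha)\le M+2$. Then $\alpha$ is steep and $m_i(\alpha)\ge m_i(\beta)$ for $i=0,1,2$.
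\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:steep}]
Let $d=2$ and $m_0\ge k-14$. A path with only convex edges has action $m_0\ell+2b>M+2$. A straight concave path has index at least $3m_0>2k+1$. This proves the first assertion. Formula \eqref{eq:index} now gives $m_1+m_2\le14$. So the first slope is at most $-17$ and the second is at least $-14$.

For the second assertion, $\Delta\A\le5<b$. Hence $\alpha$ is steep by \eqref{eq:mono}. Apply Lemma~\ref{lem:pos}(a) at a slope between $-16$ and $-15$. At the concave vertex this compares $m_1$, and at the convex vertex it compares $m_2$.
\end{proof}

\begin{lemma}\label{lem:exact}
We have $\cE_k=M+\eta$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:exact}]
Let $z$ be a cycle of least action representing $\zeta_k$. By Lemmas~\ref{lem:upper} and~\ref{lem:pack} and by \eqref{eq:window}, its largest action is $M-j\eta$ for an integer $j$ with $-1\le j\le6$. We suppose that $j\ge0$ and show that $\partial z\ne0$. Put $r=k-2-2j$.

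We first list the possible steep terms of $z$. If the second edge is convex, then $\CZ=0$ by parity, and
\[
 \A=M+(m_1+1-m_2)-m_1\eta.
\]
Since $\A\le M-j\eta$, such a term has the form
\begin{equation}\label{eq:terms}
 [k-2-2i,\ i,\ i+1;\ xy],\qquad i\ge j,\quad xy\in\{\hat e\check e,\hat h\check h\}.
\end{equation}
At least one term with $i=j$ occurs. If the second edge is concave, the letters are $\hat e\hat e$ and the heights sum to $k$, or the letters are $\hat h\hat h$ and the heights sum to $k-1$.

We now examine the coefficients in $\partial z$ of four steep generators of index $2k-1$. In each step, Lemma~\ref{lem:steep} restricts the terms of $z$ which can contribute.

\emph{Step 1.} Let $\beta_1=[r,j,j;\hat h\check e]$. Suppose that a term with a concave second edge contributes. By \eqref{eq:mono} it has $m_2\ge j+\sigma$, so $m_2\ge j+2$ and $m_1\ge j+1$. Its heights sum to more than $k$, which is impossible.

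Among the terms \eqref{eq:terms}, only $i=j$ can contribute. The letters $\hat e\check e$ give zero by Lemma~\ref{lem:pos}(b), applied on the upper side. The letters $\hat h\check h$ give $x_{-1}=1$. Hence the generator with letters $\hat h\check h$ is absent, and $z$ contains
\[
 \alpha_0=[r,j,j+1;\hat e\check e].
\]

\emph{Step 2.} Let $\beta_2=[r,j,j+1;\hat e\hat h]$ and $\beta_3=[r,j,j+1;\hat h\hat e]$. The generator $[r,j,j+1;\hat h\hat h]$ contributes to neither, by Lemma~\ref{lem:choi}. Since there is no edge of slope two, the only remaining candidates are $\alpha_0$ and
\[
 \alpha_1=[r,j+1,j+1;\hat e\hat e],\qquad \alpha_2=[r+1,j,j+1;\hat e\hat e].
\]
By Lemmas~\ref{lem:pos}(b) and~\ref{lem:choi}(a), we have $\co{\alpha_0}{\beta_2}=1$. So $z$ contains $\alpha_1$ or $\alpha_2$. Next, $\co{\alpha_0}{\beta_3}=0$, because these generators differ on both sides of the common vertex $(1,j)$. Also $\co{\alpha_1}{\beta_3}=1$ by Lemma~\ref{lem:choi}(d). So if $z$ contains $\alpha_1$, it contains $\alpha_2$ as well. In either case, $z$ contains $\alpha_2$.

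\emph{Step 3.} Let $\beta_4=[r+1,j-1,j;\hat h\check e]$. This generator exists because $j\ge0$. We claim that $\co{\alpha_2}{\beta_4}=1$. Apply $\partial^2=0$ to
\[
 \alpha'=[r+1,j,j+1;\hat e\check h]
\]
and $\beta_4$. By Lemma~\ref{lem:steep} and \eqref{eq:index}, an intermediate generator is either $\alpha_2$ or $[r+1,j,j;xy]$ with $xy\in\{\hat e\check e,\hat h\check h,\hat h\hat h\}$. The last two choices differ from $\alpha'$ on both sides of the vertex $(1,j)$, so they contribute zero. The choice $\hat e\check e$ contributes $x_{-1}\cdot1=1$, by Lemma~\ref{lem:choi}(e). Finally, $\co{\alpha'}{\alpha_2}=1$ by Lemma~\ref{lem:choi}(a). This proves the claim.

\emph{Step 4.} No other term of $z$ contributes to $\beta_4$. The terms \eqref{eq:terms} have $m_0\le r$, so they are excluded by \eqref{eq:mono}. A contributing term with a concave second edge has $m_0\ge r+1$ and $m_2\ge j-1+\sigma$. Thus $m_2\ge j+1$ and $m_1\ge j$. Its heights sum to at most $k$, so it is $\alpha_2$.

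Therefore $\beta_4$ occurs in $\partial z$. This contradiction shows that $j=-1$.
\end{proof}

\section{Links which bound no holomorphic curve}\label{sec:links}

This section explains the term ``obstructed''. Let $X$ be a nondegenerate star-shaped domain. Let $V$ be either $X$ or the exact cobordism $X\setminus\Int E$, where $E\subset\Int X$ is a translate of a small irrational ellipsoid. Fix a cobordism-compatible $J$ on the completion $\overline V$.

\begin{lemma}\label{lem:obstruct}
No $J$-holomorphic curve in $\overline V$ has an obstructed orbit set at its positive ends.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:obstruct}]
Let $C$ be a curve whose positive ends form an orbit set $\beta$ consisting of $N$ orbits of multiplicity one. By exactness, every component has a positive end. Hence $C$ is somewhere injective and has at most $N$ components. If it has $N_-$ negative ends, then
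\[
 -\chi(C)\ge N_--N.
\]
Let $q_1,q_2$ be the total multiplicities of the negative ends at the two orbits of $\partial E$. Trivialize the contact planes on these orbits by their Seifert framings. Their orbit set then has $c_\tau=q_1+q_2$ and $Q_\tau=2q_1q_2$. We also have $\slk(\beta)=Q_\tau(\beta)-c_\tau(\beta)$. The relative adjunction formula \cite[Section~3.3]{Hut14} becomes
\[
 \slk(\beta)=-\chi(C)+2\delta(C)+w_-+2q_1q_2-(q_1+q_2).
\]
Here $\delta(C)\ge0$ counts singularities, and $w_-$ is the total writhe of the braids at the negative ends.

Both orbits of $\partial E$ have positive rotation number. So a negative end of multiplicity $q$ has winding number at least one and writhe at least $q-1$. Two such ends at the same orbit link nonnegatively; see \cite[Section~5.1]{Hut14}. Thus $w_-\ge q_1+q_2-N_-$, and we obtain $\slk(\beta)\ge-N$.
\end{proof}

\section{Sweepouts from Seiberg--Witten instantons}\label{sec:SW}

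We now bound the AH capacities by the energies of holomorphic curves. The first subsection localizes the energy computation of \cite[Section~8]{Shi}. The second extracts a sweepout from the cobordism map on monopole Floer cohomology.

\subsection{The AH energy of a solution}

Let $U$ be an open four-ball with a symplectic form $\omega$, a compatible $J$, and the metric $g_J$. Write a positive spinor as $r^{1/2}(u,v)$, where $u$ is a function and $v$ is a section of $K^{-1}$. Put $w=1-|u|^2$. In the normalization of \cite{Tau96,Shi}, we consider the equations
\begin{equation}\label{eq:SW}
 \mathcal D_A(u,v)=0,\qquad
 P_+F_A=-\frac{ir}8(w+|v|^2)\omega+\frac{ir}4(uv^*+u^*v)+i\varpi.
\end{equation}
Here $\mathcal D_A$ is the canonical Dirac operator twisted by $A$, and $\varpi$ is a self-dual form bounded independently of $r$. The middle term of the curvature equation is orthogonal to $\omega$, and $|uv^*+u^*v|^2=2|u|^2|v|^2$. Put $\eps=\sqrt{2/r}$.

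\begin{lemma}\label{lem:energy}
Consider a sequence of solutions of \eqref{eq:SW} with $r\to\infty$. Suppose that $\frac i{2\pi}F_A$ converges to a current $C$ on $U$. If $\phi=\chi^4$ with $\chi\in C_c^\infty(U;[0,1])$, then
\[
 \frac1{2\pi}\int\phi\,e_\eps(u,A)\longrightarrow C(\phi\omega).
\]
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:energy}]
Let $\kappa=-\langle\varpi,\omega\rangle$. The curvature equation gives
\[
 Q:=\int\phi\,iF_A\wedge\omega=\int\phi\Bigl(\frac r4(w+|v|^2)+\kappa\Bigr),
\]
and $Q\to2\pi C(\phi\omega)$. The two components of the Weitzenb\"ock formula \cite[Section~2]{Tau96} are
\begin{align}
 \nabla^*\nabla u+\frac r4(|v|^2-w)u-\kappa u&=\mathcal N(\nabla v)+O(|v|),\label{eq:W1}\\
 \nabla^*\nabla v+\frac r4(1+|u|^2+|v|^2)v&=O(|\nabla u|+|u|+|v|),\label{eq:W2}
\end{align}
where $\mathcal N$ is a fixed bundle map. Define
\[
 S=\int\phi\Bigl(|\nabla u|^2+\frac r4\bigl(w^2+|u|^2|v|^2+|v|^2\bigr)\Bigr).
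\]
Pair \eqref{eq:W1} with $\phi u$, integrate the term containing $\nabla v$ by parts, and add the formula for $Q$. Since $|d\phi|+|\Delta\phi|\le C_1\phi^{1/2}$, we obtain
\[
 |S-Q|\le C_2\int\Bigl(\phi^{1/2}(|w|+|u||v|)+\phi|\nabla u||v|\Bigr)\le C_3r^{-1/2}(S+1).
\]
Thus $S=Q+o(1)$. Pairing \eqref{eq:W2} with $\phi v$ now gives
\[
 \frac r4\int\phi|v|^4\le C_4\Bigl(\int\phi|v|^4\Bigr)^{1/2}+o(1).
\]
Hence $r\int\phi|v|^4\to0$. Substituting the curvature equation, we find
\begin{equation}\label{eq:SD}
 \int\phi\Bigl(|\nabla u|^2+2\eps^2|P_+F_A|^2+\frac{w^2}{4\eps^2}\Bigr)
 =S+\frac r8\int\phi|v|^4+o(1)=Q+o(1).
\end{equation}

It remains to replace $2|P_+F_A|^2$ by $|F_A|^2$. Put $G=\eps\,iF_A$. These forms are closed and converge to zero as currents. By \eqref{eq:SD}, applied to all cutoff functions, $P_+G$ is bounded in $L^2_{\mathrm{loc}}$. The operator $d$ has injective symbol on anti-self-dual forms. The interior elliptic estimate therefore bounds $G$ in $L^2_{\mathrm{loc}}$, and $G$ converges weakly to zero there. By the div--curl lemma, $\int\phi\,G\wedge G\to0$. Since $|G|^2dV=2|P_+G|^2dV-G\wedge G$, the result follows from \eqref{eq:SD}.
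\end{proof}

\subsection{Construction of the sweepouts}

\begin{lemma}\label{lem:sweep}
Let $X$ be a nondegenerate star-shaped domain, let $D=t\Int X$ with $0<t<1$, and let $J$ be a compatible structure near $\overline D$. Then $W_k(D,g_J)\le\Lambda_k(X)$.
\end{lemma}

\begin{proof}[\bf Proof of Lemma~\ref{lem:sweep}]
Choose a slightly larger ball $U\supset\overline D$ and a small irrational ellipsoid $E\subset\Int X\setminus\overline U$. Put $V=X\setminus\Int E$, and extend $J$ to a cobordism-compatible structure on $\overline V$. In this proof, let $L>\cE_k(X)$ be such that no orbit set has action in $(\cE_k(X),L]$.

We use the Seiberg--Witten equations on $\overline V$ from \cite[Section~4.2]{HT}, which depend on a large parameter $r$. Their abstract perturbations are supported away from $U$. On $U$ they take the form \eqref{eq:SW}, after the metric and $r$ are multiplied by constants. We need the following known results.
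\begin{enumerate}[label=(\roman*)]
\item For large $r$, the irreducible solutions on $\partial X$ of energy less than $2\pi L$ span a subcomplex $\widehat{CM}{}^*_L$ of the monopole Floer cochain complex. Its homology is $ECH^L(\partial X)$, compatibly with Taubes's isomorphism. If the positive limit of a trajectory of bounded index on $\R\times\partial X$ lies in this subcomplex, then so does its negative limit \cite[Sections~2.3 and~3]{HT}.
\item Take a sequence of instantons on $\overline V$ with $r\to\infty$, with bounded index, and with positive limits in $\widehat{CM}{}^*_L$. Along a subsequence, $\frac i{2\pi}F_A$ converges on $U$ to the restriction of a $J$-holomorphic current in $\overline V$. The positive ends of this current form an orbit set of action less than $L$. This is the cobordism version of Taubes's convergence theorem \cite{Tau96}; see \cite[Proposition~7.1 and its proof]{HT}.
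\item Let $\mathcal B^\sigma$ be the blown-up configuration space of $V$, and let $\mu\in H^2(\mathcal B^\sigma;\Z/2)$ be the evaluation class. The class $\mu^k$ defines a map on Floer cohomology. On a generator of $\widehat{CM}{}^*_L$, its coefficients are obtained by evaluating a \v Cech cocycle representing $\mu^k$ on compactified moduli spaces of dimension $2k$. Since $V\cong[0,1]\times S^3$, the map is the $k$th power of the $U$-map, and it sends $\zeta_k$ to $\zeta_0\ne0$ \cite[Sections~3.4, 21 and~23]{KM}.
\end{enumerate}

Fix $\delta>0$. Let $\mathcal O\subset\mathcal B^\sigma$ be the open set on which $\mathcal E^D_\eps(u,A)<\Lambda_k(X)+\delta$. For large $r$, this inequality forces $u|_D\not\equiv0$.

We claim that, for large $r$, every instanton of index at most $2k$ with positive limit in $\widehat{CM}{}^*_L$ lies in $\mathcal O$. Otherwise (ii) gives a sequence outside $\mathcal O$ which converges to a holomorphic current $C$. Let $\beta$ be the orbit set at the positive ends of $C$. Then $\A(\beta)\le\cE_k(X)$, and $\beta$ is not obstructed by Lemma~\ref{lem:obstruct}. Apply Lemma~\ref{lem:energy} with $\phi=1$ on $D$. Stokes's theorem gives
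\[
 \limsup\mathcal E^D_\eps(u,A)\le\int_{C\cap V}\omega\le\A(\beta)\le\Lambda_k(X),
\]
which is a contradiction.

By the claim and (i), the compactified moduli spaces in (iii) map to a compact subset of $\mathcal O$. Suppose that $\mu^k|_{\mathcal O}=0$. Then $\mu^k$ has a \v Cech representative which vanishes near this compact set, and this property persists when the cover is refined. The map in (iii) therefore vanishes on $\widehat{CM}{}^*_L$. But $\zeta_k$ has a representative in this subcomplex. Hence $\mu^k|_{\mathcal O}\ne0$, and there is a finite complex mapping to $\mathcal O$ on which $\mu^k$ is nonzero modulo two.

Restrict the pairs $(u,A)$ in this family to $D$. Choosing the evaluation point in $D$, we see that the evaluation class is preserved. Its $k$th power is nonzero modulo two, and so it is nonzero over $\Z$.

Finally, we make the family smooth. In the Coulomb gauge with vanishing normal component, the configuration space of the ball $D$ is the quotient of a linear space by the constant circle. Apply equivariant linear smoothing operators which converge strongly to the identity. For a close approximation, the line bundle is unchanged and the strict energy bound persists. We obtain a $k$-sweepout of energy less than $\Lambda_k(X)+\delta$ for arbitrarily small $\eps$. Now let $\delta\downarrow0$.
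\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[\bf Proof of Theorem~\ref{thm:compare}]
Every domain $D\Subset\Int X$ lies in $t\Int X$ for some $t<1$, and a compatible structure near $\overline D$ extends to this larger domain. The value $W_k$ is monotone under restriction \cite[Lemma~7.1]{Shi}. Hence Lemma~\ref{lem:sweep} gives $\cH_k(X)\le\Lambda_k(X)$.

Hutchings proved that $\cA_k(X)\le\cE_k(X)$ \cite{Hut22}. The set of actions is discrete. So for every $J$ and every $k$ points there is a curve through the points with energy at most $\cE_k(X)$. By Lemma~\ref{lem:obstruct}, its energy is at most $\Lambda_k(X)$. Thus $\cA_k(X)\le\Lambda_k(X)$.

The last assertion follows from $\Lambda_k\le\cE_k$ and continuity.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{thm:main}]
Write $X_T=X_{\Omega(\eta,T)}$. If $3$ divides $k$, Lemma~\ref{lem:exact} and continuity give $\cE_k(X_T)=k-2+a+b+\eta$ for every $T\ge100k$.

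The region $\Omega(\eta,T+2)\setminus\Omega(\eta,T)$ contains a unit triangle with apex $(1,a)$. Hence
\[
 \cE_{j+1}(X_{T+2})\ge\cE_j(X_T)+1
\]
for every $j$. If $k=k_0+i$, where $3$ divides $k_0$ and $i\in\{1,2\}$, then
\[
 \cE_{k_0}(X_{T-2i})+i\le\cE_k(X_T)\le\cE_{k_0+3}(X_{T+6-2i})-(3-i).
\]
After decreasing $\eta_k$, both outer terms equal $k-2+a+b+\eta$. This proves the formula for every $k\ge45$.

Now let $X'$ be one of the nondegenerate approximations of Section~\ref{sec:complex}. By \eqref{eq:window}, an orbit set whose action lies in $(M,M+\eta]$ has heights $(k,-1,0)$. It consists of a concave orbit of class $(k+1,1)$ and a convex orbit of class $(-1,1)$, each with multiplicity one. These orbits have linking number $-1$, and
\[
 \slk=Q_\tau-c_\tau=(k-2)-(k+2)=-4<-2.
\]
So the orbit set is obstructed. It follows that $\Lambda_k(X')\le M+o(1)$ as $X'$ converges to $X_T$. Theorem~\ref{thm:compare} and continuity give
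\[
 \cH_k(X_T)\le M,\qquad \cA_k(X_T)\le M,
\]
whereas $\cE_k(X_T)=M+\eta$. The strict inequalities persist for all smooth star-shaped domains sufficiently close to $X_T$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bei} G.~Beiner, \emph{The ECH and alternative ECH capacities of closed symplectic 4-manifolds}, arXiv:2608.19042.

\bibitem{Choi} K.~Choi, \emph{Combinatorial embedded contact homology for toric contact manifolds}, J. Symplectic Geom. \textbf{14} (2016), 811--848; arXiv:1608.07988.

\bibitem{CCFHR} K.~Choi, D.~Cristofaro-Gardiner, D.~Frenkel, M.~Hutchings and V.~G.~B.~Ramos, \emph{Symplectic embeddings into four-dimensional concave toric domains}, J. Topol. \textbf{7} (2014), 1054--1076.

\bibitem{CGHMSS} D.~Cristofaro-Gardiner, V.~Humili\`ere, C.~Y.~Mak, S.~Seyfaddini and I.~Smith, \emph{Quantitative Heegaard Floer cohomology and the Calabi invariant}, Forum Math. Pi \textbf{10} (2022), e27.

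\bibitem{Hut11} M.~Hutchings, \emph{Quantitative embedded contact homology}, J. Differential Geom. \textbf{88} (2011), 231--266.

\bibitem{Hut14} M.~Hutchings, \emph{Lecture notes on embedded contact homology}, in Contact and Symplectic Topology, Bolyai Soc. Math. Stud. \textbf{26} (2014), 389--484.

\bibitem{Hut16a} M.~Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. \textbf{20} (2016), 1085--1126.

\bibitem{Hut16b} M.~Hutchings, \emph{Mean action and the Calabi invariant}, J. Mod. Dyn. \textbf{10} (2016), 511--539.

\bibitem{Hut22} M.~Hutchings, \emph{An elementary alternative to ECH capacities}, Proc. Natl. Acad. Sci. USA \textbf{119} (2022); arXiv:2201.03143.

\bibitem{HS} M.~Hutchings and M.~Sullivan, \emph{Rounding corners of polygons and the embedded contact homology of $T^3$}, Geom. Topol. \textbf{10} (2006), 169--266.

\bibitem{HT} M.~Hutchings and C.~H.~Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. \textbf{17} (2013), 2601--2688.

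\bibitem{KM} P.~Kronheimer and T.~Mrowka, \emph{Monopoles and Three-Manifolds}, Cambridge University Press, 2007.

\bibitem{MS} C.~Y.~Mak and I.~Smith, \emph{Non-displaceable Lagrangian links in four-manifolds}, Geom. Funct. Anal. \textbf{31} (2021), 438--481.

\bibitem{MNRSTW} A.~Marinkovi\'c, J.~Nelson, A.~Rechtman, L.~Starkston, S.~Tanny and L.~Wang, \emph{Properties of contact toric structures and concave boundaries of linear plumbings}, arXiv:2501.08451.

\bibitem{Shi} T.~Shibata, \emph{Symplectic capacities and Weyl laws from Abelian--Higgs min--max theory}, arXiv:2610.34062.

\bibitem{Tau96} C.~H.~Taubes, \emph{$SW\Rightarrow Gr$: from the Seiberg--Witten equations to pseudo-holomorphic curves}, J. Amer. Math. Soc. \textbf{9} (1996), 845--918.

\bibitem{Tau10} C.~H.~Taubes, \emph{Embedded contact homology and Seiberg--Witten Floer cohomology I--V}, Geom. Topol. \textbf{14} (2010).

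\bibitem{Tra} L.~Traynor, \emph{Symplectic packing constructions}, J. Differential Geom. \textbf{42} (1995), 411--429.

\end{thebibliography}
\end{document}
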